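\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Kcos}{\mathcal{K}_{\cos}}
\newcommand{\Ksin}{\mathcal{K}_{\sin}}
\newcommand{\rhat}{\widehat{r}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dw}{\mathrm{d}\omega}
\newcommand{\ds}{\mathrm{d}s}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Renewal Law for the Mean-Squared Displacement\\ of the Generalized Langevin Equation}
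\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Generalized Langevin Equation (GLE) with a positive, eventually decreasing memory kernel, the growth of the Mean-Squared Displacement (MSD) is known when the kernel is integrable or has a power-law tail. We remove the hypothesis on the rate of decay. For all values of the mass and the viscous drag, we show that the MSD equals twice a renewal function, up to an error that converges. We deduce that two such equations have asymptotically equivalent MSDs if and only if their integrated frictions are asymptotically equivalent. For arbitrary positive definite kernels, we find the exact condition under which the asymptotics of the friction determine those of the MSD. In particular, the relation between memory and anomalous exponent is an equivalence for every exponent in $(0,2)$, with no monotonicity. At exponent zero it fails without monotonicity, even for a positive kernel asymptotic to $1/\log t$.
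\end{abstract}

\section{Introduction}

Since the work of Mori \cite{Mori} and Kubo \cite{Kubo}, the velocity of a particle in a medium with memory has been modeled by the Generalized Langevin Equation (GLE)
\begin{equation}\label{eq:gle}
m\dot V(t)=-\lambda V(t)-\beta\int_{-\infty}^t K(t-s)V(s)\dd s+\sqrt{\beta}\,F(t)+\sqrt{2\lambda}\,\dot W(t).
\end{equation}
Here $m\ge0$ is the mass, $\lambda\ge0$ and $\beta>0$ are drag coefficients, and $K$ is the memory kernel. The forcing consists of a white noise $\dot W$ and an independent centered stationary Gaussian noise $F$ with covariance $K$. We study the Mean-Squared Displacement (MSD)
\[
M(t):=\E{X^2(t)},\qquad X(t):=\int_0^tV(s)\dd s .
\]
Throughout, $f\sim g$ means that $f/g\to1$, and limits are taken as $t\to\infty$ unless we say otherwise.

Morgado et al.\ (2002) \cite{Morgado} proposed a rule connecting memory with anomalous diffusion, which McKinley and Nguyen \cite{MN} call the
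\begin{equation}\label{eq:meta}
\text{\emph{Meta-Theorem}:}\qquad K(t)\sim c\,t^{-\alpha}\ \Longrightarrow\ M(t)\sim c'\,t^{\alpha}.
\end{equation}
Exact power laws were solved by Kupferman \cite{Kupferman} and Kou \cite{Kou}, and Kneller \cite{Kneller} gave an argument based on Laplace transforms and Karamata's theorem. Logarithmic growth of the MSD has been computed for special kernels of distributed order \cite{EabLim}.

The main theorem of \cite{MN} concerns positive, eventually decreasing kernels with a positive cosine transform. It states that \eqref{eq:meta} holds for $0<\alpha<1$, and that the MSD is asymptotically linear when $K$ is integrable. When $m=\lambda=0$, it also requires convexity and conditions at $t=0$. Didier and Nguyen (2020) \cite{DN1} added the critical tail $K(t)\sim c/t$, for which the MSD grows like $t/\log t$, and obtained rates of convergence. The same three regimes are used in \cite{DN2}.

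These results support the principle that the tail of the kernel governs the MSD, but they establish it only for three types of tail, and only in one direction. In this paper we prove the principle and its converse with no assumption on the rate of decay. We then determine how much of it survives when positivity and monotonicity are dropped as well.

\subsection{Two classes of memory kernels}

The first condition below asks only that $K$ be a covariance with a Laplace transform. The second is Condition (I) of \cite{MN}.

\begin{assumption}\label{a:K}
Let $K\in L^1_{\mathrm{loc}}(\R)$ be real and even. We consider the following conditions.
\begin{itemize}
\item[(P)] $K$ is not a.e.\ zero, $e^{-\eps|t|}K(t)$ is integrable for each $\eps>0$, and $K$ is positive definite: $\iint K(t-s)\varphi(t)\overline{\varphi(s)}\dd s\dd t\ge0$ for all $\varphi\in C_c^\infty(\R)$.
\item[(I)] $K$ is positive, eventually non-increasing and tends to zero, and the improper integral $\Kcos(\omega)=\int_0^\infty K(t)\cos(\omega t)\dd t$ is positive for every $\omega\ne0$.
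\end{itemize}
\end{assumption}

We will see that (I) implies (P). A \emph{model} is a quadruple $(m,\lambda,\beta,K)$ with $m,\lambda\ge0$, $\beta>0$ and $K$ satisfying (P). Condition (I) covers many kernels outside the three regimes above. Examples are $1/\log(e+|t|)$ and the sum $\sum_{k\ge0}2^{-k/2}\exp(-2^{-k}|t|)$, which is not regularly varying. Condition (P) also allows kernels that oscillate or change sign.

Under (I), we show in Section \ref{sec:solutions} that \eqref{eq:gle} has a weak solution, unique in law, for all $m,\lambda\ge0$. Under (P) alone the equation can have undamped modes, so a solution must be selected. We use the \emph{equilibrium solution}, which is the limit as $\eps\downarrow0$ of the weak solutions with kernels $e^{-\eps|t|}K(t)$. It agrees with the weak solution under (I).

\subsection{Summary of Results}

The kernel enters our statements through the integrated friction and its primitive,
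\begin{equation}\label{eq:HG}
H(t):=\lambda+\beta\int_0^tK(s)\dd s,\qquad G(t):=m+\int_0^tH(s)\dd s .
\end{equation}
Suppose that $K$ satisfies (I). Fix $A>0$ such that $K$ is non-increasing on $[A,\infty)$ and
\[
\lambda_A:=H(A)-\beta AK(A)>0 .
\]
Every sufficiently large $A$ has these properties. Put $K_A(t):=K(\max\{t,A\})$, and let $U$ be the solution of
\begin{equation}\label{eq:U}
\lambda_AU(t)+\beta\int_0^tK_A(t-s)U(s)\dd s=t,\qquad t\ge0 .
\end{equation}
This is the renewal function of the subordinator with drift $\lambda_A$ and L\'evy tail $\beta K_A$. Our \textbf{main theorem} is the following.

\begin{theorem}[Renewal law for the MSD]\label{thm:main}
Let $K$ satisfy \textup{(I)}, and let $m,\lambda\ge0$ and $\beta>0$.
\begin{enumerate}[(a)]
\item $M(t)-2U(t)$ converges to a finite limit. The limit is zero if $K\notin L^1$ and $m+\lambda>0$.
\item There is a constant $C$ such that
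\[
\frac{2t}{H(t)}-C\le M(t)\le\frac{4t}{H(t)}+C,\qquad t\ge A .
\]
\item For any two models whose kernels satisfy \textup{(I)},
\[
M_1(t)\sim M_2(t)\quad\Longleftrightarrow\quad H_1(t)\sim H_2(t).
\]
\end{enumerate}
\end{theorem}

The limit in (a) is given in all cases by Proposition \ref{prop:renewal}. The constant $2$ in (b) is attained by every integrable kernel. We do not determine the best upper constant; the kernel $|t|^{-1/2}$ shows that it is at least $8/\pi$.

To treat general kernels, write $\Lap f$ for the Laplace transform and $\overline f(t):=t^{-1}\int_0^tf(s)\dd s$ for the time average of a function $f$ on $[0,\infty)$. Define
\begin{equation}\label{eq:Psi}
\Psi(z):=mz+\lambda+\beta\Lap K(z),\qquad a:=\lim_{s\to\infty}\frac1{s\Psi(s)},\qquad N(t):=a+\tfrac12M(t).
\end{equation}
The constant $a$ is finite, and it vanishes whenever $m+\lambda>0$.

\begin{theorem}[Arbitrary positive definite kernels]\label{thm:general}
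\leavevmode
\begin{enumerate}[(a)]
\item Every model satisfies $t^2/36\le\overline N(t)\,\overline G(t)\le9t^2$ for all $t>0$.
\item For any two models, $\overline N_1\sim\overline N_2$ if and only if $\overline G_1\sim\overline G_2$.
\item For a given model, the following are equivalent:
\begin{enumerate}[(i)]
\item $\limsup_{t\to\infty}\overline G(ct)/\overline G(t)<c^2$ for some $c>1$;
\item every model $(m_1,\lambda_1,\beta_1,K_1)$ with $\overline G_1\sim\overline G$ has $M_1\sim M$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For regularly varying functions, we obtain the Meta-Theorem as an equivalence.

\begin{corollary}\label{cor:RV}
Let $\ell$ be slowly varying. For every model and every $\alpha\in(0,2)$,
\begin{equation}\label{eq:RV}
G(t)\sim t^{2-\alpha}\ell(t)\quad\Longleftrightarrow\quad
M(t)\sim\frac{2}{\Gamma(1+\alpha)\Gamma(3-\alpha)}\,\frac{t^\alpha}{\ell(t)} .
\end{equation}
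This also holds for $\alpha=2$ with $\overline G$ in place of $G$, and for $\alpha=0$ if $K$ satisfies \textup{(I)}. Under \textup{(I)}, for $0\le\alpha<1$,
\begin{equation}\label{eq:RVK}
K(t)\sim t^{-\alpha}\ell(t)\quad\Longleftrightarrow\quad
M(t)\sim\frac{2}{\beta\,\Gamma(1+\alpha)\Gamma(1-\alpha)}\,\frac{t^\alpha}{\ell(t)} .
\end{equation}
\end{corollary}

The three regimes of \cite{MN,DN1} follow from \eqref{eq:RV} by integrating $K$ twice, and they need no monotonicity. So does a superdiffusive regime: if $\lambda=0$, $\int_0^\infty K=0$, and $K(t)\sim ct^{-\alpha}$ with $c<0$ and $1<\alpha<2$, then $M(t)\sim 2\sin(\pi\alpha)\,t^\alpha/(\pi\alpha\beta c)$. Theorem \ref{thm:main} also improves the rates of convergence in \cite{DN1}; see Corollary \ref{cor:rates}.

Our last result shows that eventual monotonicity cannot be removed from Theorem \ref{thm:main}(b) and (c), or from the case $\alpha=0$ of Corollary \ref{cor:RV}.

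\begin{theorem}\label{thm:example}
There is a continuous, positive kernel $K$ with $K(t)\sim1/\log t$, whose spectral measure has a density that is continuous and positive on $\R\setminus\{0\}$, such that for all $m,\lambda\ge0$ and $\beta>0$,
\[
\liminf_{t\to\infty}\frac{\beta M(t)}{\log t}<\frac74\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{\beta M(t)}{\log t}\ge2 .
\]
\end{theorem}

Section \ref{sec:prelim} collects classical facts about positive real functions, whose role in Langevin equations was emphasized by Ford, Lewis and O'Connell \cite{FLO}. Section \ref{sec:tauber} contains our Tauberian tools. They are in the spirit of the ratio theorems of Korenblum \cite{Korenblum} and Stadtm\"uller and Trautner \cite{ST}, and they use the compactness method of Feller \cite{Feller}. For regularly varying functions of index in $(0,2)$, the passage between variances and spectral measures is due, in discrete time, to Deligiannidis and Utev \cite{DU}. Section \ref{sec:solutions} constructs the solutions. The central estimate, which compares the MSD with $U$, is in Section \ref{sec:renewal}. We prove Theorems \ref{thm:main} and \ref{thm:general} in Section \ref{sec:msd}, and Theorem \ref{thm:example} in Section \ref{sec:example}.

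\section{Mathematical Preliminaries}\label{sec:prelim}

In estimates, $c$ and $C$ denote positive constants that may change from line to line. We write
\[
D:=\{z\in\mathbb C:\re z\ge0,\ z\neq0\}.
\]

\subsection{Positive Real Functions}

A function $P$ is \emph{positive real} if it is analytic on $\{\re z>0\}$, has positive real part there, and is real on $(0,\infty)$. In that case $1/P$ is also positive real. We use the following symmetric form of the Herglotz representation and the Stieltjes inversion formula; see \cite[Section 2]{GT}.

\begin{theorem}\label{thm:herglotz}
$P$ is positive real if and only if
\begin{equation}\label{eq:herglotz}
P(z)=az+\int_\R\frac{z}{z^2+\omega^2}\,\nu(\dw),
\end{equation}
where $a\ge0$, $\nu$ is a symmetric non-negative measure with $\int(1+\omega^2)^{-1}\nu(\dw)<\infty$, and $(a,\nu)\neq(0,0)$. The pair $(a,\nu)$ is unique, and
\[
a=\lim_{s\to\infty}\frac{P(s)}s,\qquad\nu(\{0\})=\lim_{s\downarrow0}sP(s),\qquad\nu(\R)=\lim_{s\to\infty}s\,(P(s)-as).
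\]
If $P$ extends continuously to $D$, then $\nu$ has density $\pi^{-1}\re P(i\omega)$ on $\R\setminus\{0\}$.
\end{theorem}

Since $\im z^2>0$ in the open first quadrant, \eqref{eq:herglotz} implies that
\begin{equation}\label{eq:quadrant}
\im\big(zP(z)\big)\ge0\qquad\text{if }\re z>0\text{ and }\im z>0 .
\end{equation}
We will also need a local integrability property of boundary values.

\begin{lemma}\label{lem:harmonic}
Let $v\ge0$ be harmonic in an open half-disc, and continuous up to the open diameter except possibly at the center. Then $v$ is integrable along the diameter in a neighborhood of the center.
\end{lemma}

\begin{proof}
A conformal map of the half-disc onto the unit disc extends analytically across the open diameter, with non-zero derivative. On the unit disc, the radial limits of a non-negative harmonic function are integrable, by the mean value property and Fatou's lemma.
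\end{proof}

\subsection{Variance Functions}

Let $\V$ be the class of functions
\begin{equation}\label{eq:V}
f(t)=a+\int_\R\frac{1-\cos\omega t}{\omega^2}\,\nu(\dw),\qquad t\ge0,
\end{equation}
with $(a,\nu)$ as in Theorem \ref{thm:herglotz}. The integrand equals $t^2/2$ at $\omega=0$. These functions are continuous, and $f\mapsto P(z)=z^2\Lap f(z)$ is a bijection from $\V$ onto the positive real functions.

We denote the Abel mean of a function by $f^\sharp(t):=t^{-1}\Lap f(1/t)$. For $f\in\V$,
\begin{equation}\label{eq:sharp}
f^\sharp(t)=tP(1/t)=a+\int_\R\frac{\nu(\dw)}{\omega^2+t^{-2}},
\end{equation}
so $f^\sharp$ is positive and non-decreasing. For all $t,x>0$,
\begin{equation}\label{eq:basic}
f^\sharp(xt)\le\max\{1,x^2\}f^\sharp(t),\qquad f(t)\le3f^\sharp(t),\qquad\tfrac16f^\sharp(t)\le\overline f(t)\le3f^\sharp(t).
\end{equation}
These follow from \eqref{eq:sharp} and the elementary inequalities
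\[
1-\cos y\le\frac{3y^2}{1+y^2},\qquad1-\frac{\sin y}y\ge\frac{y^2}{6(1+y^2)} .
\]
Moreover, $2(f(t)-a)$ is the squared norm of $(e^{i\omega t}-1)/\omega$ in $L^2(\nu)$. The triangle inequality therefore gives
\begin{equation}\label{eq:triangle}
\big|\sqrt{f(t)}-\sqrt{f(s)}\big|\le\sqrt{f(|t-s|)} .
\end{equation}

Finally, we recall Karamata's theorems \cite[Proposition 1.5.8 and Theorem 1.7.1]{BGT}. For $f\in\V$, $\rho\ge0$ and slowly varying $\ell$,
\begin{equation}\label{eq:karamata}
f(t)\sim t^\rho\ell(t)\ \Longrightarrow\ \overline f(t)\sim\frac{t^\rho\ell(t)}{1+\rho}\ \Longleftrightarrow\ f^\sharp(t)\sim\Gamma(1+\rho)\,t^\rho\ell(t).
\end{equation}

\section{Ratio Tauberian Theorems for Variance Functions}\label{sec:tauber}

Within $\V$, Abel means and time averages carry the same asymptotic information.

\begin{proposition}\label{prop:ratio}
For $f_1,f_2\in\V$, we have $\overline f_1\sim\overline f_2$ if and only if $f_1^\sharp\sim f_2^\sharp$.
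\end{proposition}

\begin{proof}
Integration by parts gives $f_j^\sharp(t)=\int_0^\infty\overline f_j(xt)\,xe^{-x}\dd x$. For fixed $T$, the range $x\le T/t$ contributes $O(t^{-2})$, whereas $f_j^\sharp$ is positive and non-decreasing. Hence $\overline f_1\sim\overline f_2$ implies $f_1^\sharp\sim f_2^\sharp$.

Conversely, assume $f_1^\sharp\sim f_2^\sharp$, let $t_n\to\infty$, and set
\[
F_{j,n}(x):=\int_0^x\frac{f_j(t_ny)}{f_j^\sharp(t_n)}\dd y,\qquad\text{so that}\qquad\Lap F_{j,n}(s)=\frac{f_j^\sharp(t_n/s)}{s^2f_j^\sharp(t_n)} .
\]
By \eqref{eq:basic}, the integrand is at most $3\max\{1,y^2\}$. By the Arzel\`a--Ascoli theorem, $F_{j,n}\to F_j$ locally uniformly along a subsequence, for $j=1,2$. Dominated convergence gives $\Lap F_1=\Lap F_2$, and so $F_1=F_2$. Since $F_{j,n}(1)=\overline f_j(t_n)/f_j^\sharp(t_n)\ge1/6$, it follows that $\overline f_1(t_n)/\overline f_2(t_n)\to1$ along the subsequence. As $(t_n)$ was arbitrary, $\overline f_1\sim\overline f_2$.
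\end{proof}

To remove the time average we need to control oscillation.

\begin{definition}
A continuous function $f:[0,\infty)\to[0,\infty)$ is \emph{steady} if it is eventually positive, $\overline f(t)=O(f(t))$, and $f(t')/f(t)\to1$ whenever $t\to\infty$ and $t'/t\to1$.
\end{definition}

\begin{lemma}\label{lem:steady}
If $f_1$ and $f_2$ are steady, then $f_1\sim f_2$ if and only if $\overline f_1\sim\overline f_2$.
\end{lemma}

\begin{proof}
Let $F_j(t)=t\overline f_j(t)$. For large $t$ we have $f_j(t)\ge c\overline f_j(t)\ge c'/t$, so $F_j\to\infty$. Thus $f_1\sim f_2$ implies $F_1\sim F_2$.

Now suppose that $F_1\sim F_2$, and let $\eps\in(0,1)$. Choose $\delta>0$ such that $|f_j(t')/f_j(t)-1|\le\eps$ for all large $t$ and $t\le t'\le(1+\delta)t$. Since $F_2(t+\delta t)=O(tf_2(t))$,
\begin{align*}
(1-\eps)\delta tf_1(t)\le F_1(t+\delta t)-F_1(t)&=F_2(t+\delta t)-F_2(t)+o(tf_2(t))\\
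&\le(1+\eps+o(1))\,\delta tf_2(t).
\end{align*}
Hence $\limsup f_1/f_2\le1$. Exchanging the indices completes the proof.
\end{proof}

We give two sufficient conditions for a function in $\V$ to be steady. The first says that a nearly monotone variance function cannot have a steep step.

\begin{proposition}\label{prop:monotone}
Let $f\in\V$. If $f-U$ is bounded for some non-decreasing, unbounded function $U$, then $f$ is steady.
\end{proposition}

\begin{proof}
Let $|f-U|\le B$. Then $\overline f\le U+B=O(f)$. For $0<\delta<1$, Fubini's theorem gives
\[
\int_{\delta t}^t\frac{f(t+h)-f(t-h)}h\dd h=2\int_\R\frac{\sin\omega t}{\omega^2}\int_{\delta t}^t\frac{\sin\omega h}h\dd h\;\nu(\dw).
\]
The inner integral is at most $2\min\{1,|\omega|t\}$ in absolute value. The right-hand side is therefore at most $4\int\min\{\omega^{-2},t^2\}\,\nu(\dw)\le8f^\sharp(t)\le48\overline f(t)$. Since $U$ is monotone, we obtain
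\[
U(t+\delta t)-U(t-\delta t)\le2B+\frac{48\,(U(t)+B)}{\log(1/\delta)} .
\]
Divide by $U(t)$, let $t\to\infty$, and then let $\delta\to0$. The claim follows because $f\sim U$.
\end{proof}

An eventually positive function $g$ has \emph{positive increase} if $\liminf g(ct)/g(t)>1$ for some $c>1$. Replacing $c$ by its powers, this is equivalent to $\sup_{c>1}\liminf g(ct)/g(t)=\infty$. The property is therefore unchanged if $g$ is multiplied by a function bounded away from $0$ and $\infty$.

\begin{proposition}\label{prop:dichotomy}
Let $f\in\V$.
\begin{enumerate}[(a)]
\item If $f^\sharp$ has positive increase, then $f$ is steady and $f(t)\to\infty$.
\item Otherwise, there are $f_+,f_-\in\V$ and $t_n\to\infty$ such that $f_\pm(0)>0$, $f_\pm^\sharp\sim f^\sharp$, and
\[
\frac{f_+(t_n)-f_+(0)}{f_-(t_n)-f_-(0)}\to0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $c>1$ such that $f^\sharp(ct)\ge42f^\sharp(t)$ for large $t$. Every $s\le ct$ has the form $jt+h$ with an integer $j\le c$ and $0\le h<t$. By \eqref{eq:triangle} and \eqref{eq:basic}, $\sqrt{f(s)}\le c\sqrt{f(t)}+\sqrt{3f^\sharp(t)}$. Squaring and averaging, we get
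\[
7f^\sharp(t)\le\tfrac16f^\sharp(ct)\le\overline f(ct)\le2c^2f(t)+6f^\sharp(t).
\]
Thus $f(t)\ge f^\sharp(t)/(2c^2)$ for large $t$, which shows that $f\to\infty$ and $\overline f=O(f)$. If $h=o(t)$, then monotonicity and positive increase give $f^\sharp(h)=o(f^\sharp(t))$, and hence $f(h)=o(f(t))$. By \eqref{eq:triangle}, $f$ is steady.

(b) If $f^\sharp$ has a finite limit $L$, take $f_+(t)=\frac L2(2-\cos2t)$, $f_-(t)=\frac L2(2-\cos t)$ and $t_n=(2n+1)\pi$.

Suppose now that $f^\sharp\to\infty$. We have $\nu(\{0\})=0$, since otherwise $f^\sharp(t)\sim\nu(\{0\})t^2$ would have positive increase. For each $n\geq 2$, the hypothesis gives $\liminf f^\sharp(nt)/f^\sharp(t)=1$. Starting with $\eta_1=1$, we can therefore choose $t_2,t_3,\dots$ successively so that $\eta_n:=n/t_n\le\eta_{n-1}/2$ and
\begin{equation}\label{eq:tn}
f^\sharp(t_n)-f^\sharp(t_n/n)\le\frac{f^\sharp(t_n)}n,\qquad a+\int_{|\omega|>\eta_{n-1}}\frac{\nu(\dw)}{\omega^2}\le\frac{f^\sharp(t_n)}n .
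\end{equation}
For $|\omega|\le\eta_n$ we have $\omega^2+t_n^{-2}\le\frac58(\omega^2+\eta_n^2)$. By \eqref{eq:sharp} and \eqref{eq:tn},
\begin{equation}\label{eq:low}
\int_{|\omega|\le\eta_n}\frac{\nu(\dw)}{\omega^2+t_n^{-2}}\le\frac83\big(f^\sharp(t_n)-f^\sharp(t_n/n)\big)=o(f^\sharp(t_n)).
\end{equation}
Consequently, the band $B_n:=\{\eta_n<|\omega|\le\eta_{n-1}\}$ satisfies
\begin{equation}\label{eq:band}
\int_{B_n}\omega^{-2}\,\nu(\dw)\ge(1-o(1))f^\sharp(t_n).
\end{equation}

For $\omega\in B_n$, let $T_+(\omega)$ and $T_-(\omega)$ be the least even and the least odd multiple of $\pi/t_n$ that is at least $|\omega|$. For $|\omega|>1$, let $T_\pm(\omega)=|\omega|$. Then $1\le T_\pm(\omega)/|\omega|\le1+2\pi/n$ on $B_n$, and so the functions
\[
f_\pm(t):=1+\int_\R\frac{1-\cos(tT_\pm(\omega))}{\omega^2}\,\nu(\dw)
\]
belong to $\V$. Their Abel means are
\[
f_\pm^\sharp(t)=1+\int_\R\frac{T_\pm(\omega)^2}{\omega^2\,(T_\pm(\omega)^2+t^{-2})}\,\nu(\dw).
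\]
The ratio of this integrand to the one in \eqref{eq:sharp} lies between $1$ and $T_\pm(\omega)^2/\omega^2$, which tends to $1$ as $\omega\to0$. Frequencies bounded away from zero contribute $O(1)$ to both integrals. Hence $f_\pm^\sharp\sim f^\sharp$.

By \eqref{eq:tn} and \eqref{eq:low}, the complement of $B_n$ contributes $o(f^\sharp(t_n))$ to $f_\pm(t_n)$. On $B_n$ we have $\cos(t_nT_\pm)=\pm1$. Therefore $f_+(t_n)=o(f^\sharp(t_n))$, while \eqref{eq:band} gives $f_-(t_n)\ge(2-o(1))f^\sharp(t_n)$.
\end{proof}

\section{Solutions of the Generalized Langevin Equation}\label{sec:solutions}

We first show that $\Psi$ is positive real. Let $\Ksin$ denote the improper sine transform of $K$.

\begin{lemma}\label{lem:K}
If $K$ satisfies \textup{(P)}, then $\Lap K$ is positive real. If $K$ satisfies \textup{(I)}, then it satisfies \textup{(P)}, $\Lap K$ extends continuously to $D$ with $\Lap K(i\omega)=\Kcos(\omega)-i\Ksin(\omega)$, and $z\Lap K(z)\to0$ as $z\to0$ in $D$.
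\end{lemma}

\begin{proof}
The Fourier transform of $e^{-\eps|t|}K(t)$ is $2\re\Lap K(\eps+i\omega)$. Under (P), the function $e^{-\eps|t|}K(t)$ is integrable and positive definite, because $e^{-\eps|t|}$ is an average of characters. Hence $\re\Lap K\ge0$. Since $K\not\equiv0$, the minimum principle makes the inequality strict.

Now assume (I), and let $K$ be non-increasing on $[R,\infty)$. The sets $\{t\ge R:K(t)>y\}$ are intervals, and the integral of $e^{-zt}$ over a bounded interval in $[0,\infty)$ has modulus at most $2/|z|$. Integrating over $0<y<K(R)$, we get
\begin{equation}\label{eq:tail}
\Big|\int_R^{R'}K(t)e^{-zt}\dd t\Big|\le\frac{2K(R)}{|z|},\qquad z\in D,\ R'>R .
\end{equation}
So the integral defining $\Lap K$ converges locally uniformly on $D$, and $z\Lap K(z)\to0$ as $z\to0$. Together with the Riemann--Lebesgue lemma, \eqref{eq:tail} also shows that $\Lap K(z)\to0$ as $z\to\infty$ in $D$.

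The harmonic function $\re\Lap K(1/z)$ is therefore continuous on the closed right half-plane, non-negative on the imaginary axis, and $o(|z|)$ at infinity. By the Phragm\'en--Lindel\"of principle it is non-negative. Thus $e^{-\eps|t|}K(t)$ is positive definite, and (P) follows on letting $\eps\downarrow0$.
\end{proof}

\begin{definition}\label{def:equilibrium}
Given a model, let $(a,\nu)$ represent $1/\Psi$ in \eqref{eq:herglotz}. The \emph{equilibrium solution} $V$ is the centered stationary Gaussian random distribution with spectral measure $\nu$. Its position process is $X(t)=\langle V,1_{[0,t]}\rangle$, defined by the spectral integral.
\end{definition}

With this definition, $M(t)=2\int\omega^{-2}(1-\cos\omega t)\,\nu(\dw)$. Hence $N$ is the element of $\V$ associated with $1/\Psi$. Since $z^2\Lap G=\Psi$, the function $G$ is the element associated with $\Psi$. By \eqref{eq:sharp},
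\begin{equation}\label{eq:duality}
N,G\in\V\qquad\text{and}\qquad N^\sharp(t)\,G^\sharp(t)=t^2\quad\text{for all }t>0 .
\end{equation}

We now relate this to \cite[Section 4]{MN}. A \emph{weak solution} is a stationary Gaussian random distribution $V$ with a spectral density such that
\begin{equation}\label{eq:lhs}
m\dot V+\lambda V+\beta\int_0^\infty K(s)V(\cdot-s)\dd s
\end{equation}
has the same covariance as $\sqrt\beta F+\sqrt{2\lambda}\dot W$. The memory term is defined by the Fourier multiplier $\Lap K(i\omega)$, $\omega\ne0$. For very slowly decaying kernels this multiplier is not integrable at the origin, so we also check that the memory integral converges.

\begin{proposition}\label{prop:weak}
Let $K$ satisfy \textup{(I)} and let $m,\lambda\ge0$. The equilibrium solution is the unique weak solution in law, and its spectral density is
\begin{equation}\label{eq:rhat}
\rhat(\omega)=\frac1\pi\re\frac1{\Psi(i\omega)}=\frac1\pi\,\frac{\lambda+\beta\Kcos(\omega)}{(\lambda+\beta\Kcos(\omega))^2+(m\omega-\beta\Ksin(\omega))^2} .
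\end{equation}
Tested against any Schwartz function, the improper integral in \eqref{eq:lhs} converges in mean square.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:K}, both $\Psi$ and $1/\Psi$ are continuous on $D$. As $s\downarrow0$, we have $s\Psi(s)\to0$ and $\Psi(s)\to H(\infty)\in(0,\infty]$. By Theorem \ref{thm:herglotz}, the measure representing $1/\Psi$ has the density \eqref{eq:rhat}, and the measure representing $\Psi$ has the density $\pi^{-1}\re\Psi(i\omega)$. The latter is the spectral density of the noise, because the integral of the noise over $[0,t]$ has variance $2(G(t)-m)$. A spectral density $g$ therefore gives a weak solution exactly when $|\Psi(i\omega)|^2g(\omega)=\pi^{-1}\re\Psi(i\omega)$ a.e., that is, when $g=\rhat$.

For the last assertion, let $k_R(\omega)=\int_0^RK(t)e^{-i\omega t}\dd t$ with $R$ large. We use \eqref{eq:tail} for $|\omega|>1/R$, and the bound $|k_R|\le H(R)/\beta$ for $|\omega|\le1/R$. With \eqref{eq:sharp}, this gives
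\[
\int_\R|\Lap K(i\omega)-k_R(\omega)|^2\,\rhat\dd\omega\le2\int_{|\omega|\le1/R}|\Lap K(i\omega)|^2\,\rhat\dd\omega+C\Big(K(R)^2+\frac{H(R)^2}{R^2}\Big)N^\sharp(R).
\]
Near the origin, $|\Lap K(i\omega)|^2\rhat\le C(\re\Psi(i\omega)+\rhat)$, which is integrable. So the first term tends to zero. Next, $N^\sharp(R)=R/\Psi(1/R)\le eR/H(R)$, and $K(R)=O(H(R)/R)$ by monotonicity. The second term is thus $O(H(R)/R)$, which tends to zero because $K$ does.
\end{proof}

\begin{rem}\label{rem:damping}
Under (P), let $\Psi_\eps$ correspond to the kernel $e^{-\eps|t|}K(t)$. It is continuous, with positive real part, on the closed half-plane. As above, the measure $\nu_\eps$ representing $1/\Psi_\eps$ is the spectral measure of the unique weak solution for that kernel. As $\eps\downarrow0$, we have $1/\Psi_\eps\to1/\Psi$, and $\int(1+\omega^2)^{-1}\nu_\eps(\dw)\le1/\Psi_\eps(1)$ stays bounded. By Helly's theorem and uniqueness in \eqref{eq:herglotz}, $\int\varphi\dd\nu_\eps\to\int\varphi\dd\nu$ for all Schwartz functions $\varphi$. So Definition \ref{def:equilibrium} agrees with the description in the introduction.
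\end{rem}

\begin{rem}
For $m>0$, Proposition \ref{prop:weak} says that the velocity autocovariance has Laplace transform $1/\Psi$. This is Kubo's formula \cite{Kubo}, obtained here without the assumption $\E{F(t)V(0)}=0$ to which \cite{MN} objects. Theorem \ref{thm:herglotz} also gives equipartition of energy, $m\E{V(0)^2}=1$. See Hanke \cite{Hanke} for such results with integrable kernels, and \cite{DN2} for equipartition with completely monotone and related kernels.
\end{rem}

\section{Comparison with a Renewal Function}\label{sec:renewal}

In this section $K$ satisfies (I).

\subsection{The subordinator}

If $K$ is non-increasing on $[A_0,\infty)$ and $A\ge A_0$, then $\lambda_A\ge\beta\int_0^{A_0}K-\beta A_0K(A)$. This is positive for large $A$, as claimed in the introduction.

Let $\Pi$ be the finite, non-zero measure on $(0,\infty)$ with $\Pi((t,\infty))=\beta K_A(t+)$. Let $S$ be the sum of the drift $\lambda_A\tau$ and a compound Poisson process with L\'evy measure $\Pi$. Its Laplace exponent is
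\[
\phi_0(z)=\lambda_Az+\int_0^\infty(1-e^{-zs})\,\Pi(\ds)=z^2\Lap H_A(z),\qquad H_A(t):=\lambda_A+\beta\int_0^tK_A(s)\dd s .
\]
The function $H_A$ is positive, increasing and concave, and $H_A=H$ on $[A,\infty)$.

The renewal function $U(t)=\int_0^\infty\mathbb P(S_\tau\le t)\dd\tau$ is non-decreasing and subadditive, and it satisfies $\Lap U(z)=1/(z\phi_0(z))$; see \cite[Chapter III]{Bertoin}. Because of the drift, $U(0)=0$ and $U$ is Lipschitz with constant $1/\lambda_A$. Taking Laplace transforms, we see that $U$ solves \eqref{eq:U} and that
\begin{equation}\label{eq:wald}
\int_0^tH_A(t-s)\,U(\ds)=t .
\end{equation}
This gives $t\le H_A(t)U(t)$. The same identity at time $2t$ gives $H_A(t)U(t)\le2t$. We have recovered Erickson's inequality \cite{Erickson},
\begin{equation}\label{eq:erickson}
\frac t{H(t)}\le U(t)\le\frac{2t}{H(t)},\qquad t\ge A .
\end{equation}
In particular $U(t)\to\infty$, since $H(t)=o(t)$.

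\subsection{The error term}

The function $U$ ignores the mass and the shape of $K$ on $[0,A]$. We show that their effect on the MSD is asymptotically a constant. Without regular variation we have no asymptotic formula for $\Psi(i\omega)$ near zero. Instead, we bound the error by the boundary values of two non-negative harmonic functions.

\begin{proposition}\label{prop:renewal}
Let $\kappa:=m+\int_0^A(H(t)-H_A(t))\dd t$. Then
\[
\lim_{t\to\infty}\big(M(t)-2U(t)\big)=-2a-\frac{2\kappa}{H(\infty)^2},
\]
where the last term is zero if $H(\infty)=\infty$.
\end{proposition}

\begin{proof}
Put $\phi(z)=z\Psi(z)$ and $\Psi_0(z)=\phi_0(z)/z$. Since $\phi(z)=mz^2+z^2\Lap H(z)$,
\begin{equation}\label{eq:E}
\phi(z)=\phi_0(z)+z^2E(z),\qquad E(z):=m+\int_0^A(H(t)-H_A(t))e^{-zt}\dd t .
\end{equation}
The function $E$ is entire, and $E(0)=\kappa$ is real. Write $z=x+iy\in D$. We have $1-e^{-xs}\cos ys\ge0$ for all $s$, and $1-e^{-xs}\cos ys\ge(ys)^2/3$ if $|ys|\le1$. Therefore
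\begin{equation}\label{eq:rephi}
\re\phi_0(z)\ge\lambda_Ax+\frac{y^2}3\int_{(0,1/|z|]}s^2\,\Pi(\ds).
\end{equation}
In particular, $|\phi_0(z)|\ge c(x+|z|^2)$ for small $z\in D$.

\medskip\noindent\emph{Step 1: a spectral formula for $U$.}
The function $\phi_0$ has no zeros in $D$. Indeed, if $\re\phi_0(z)=0$, then $z=iy$ and $e^{-iys}=1$ for $\Pi$-a.e.\ $s$, so that $\phi_0(z)=i\lambda_Ay\ne0$. Also $\Psi_0(z)\to\lambda_A$ as $z\to\infty$ in $D$. Hence $1/\Psi_0$ is continuous on $D$ and bounded outside every neighborhood of the origin. Near the origin,
\[
\re\Psi_0(z)=\re\Psi(z)-\re(zE(z))\ge-C(x+|z|^2),
\]
and consequently
\[
\re\frac1{\Psi_0(z)}=\frac{|z|^2\re\Psi_0(z)}{|\phi_0(z)|^2}\ge-\frac{C|z|^2}{x+|z|^2}\ge-C .
\]
So $b+1/\Psi_0$ is positive real for a large constant $b$. It is bounded on $(0,\infty)$, so its representation has no linear term and no atom at zero. The associated element of $\V$ is $bt+U(t)$. We apply Theorem \ref{thm:herglotz} and subtract the identity $bt=\frac2\pi\int_0^\infty b\,\omega^{-2}(1-\cos\omega t)\dd\omega$ to get
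\[
U(t)=\frac2\pi\int_0^\infty\frac{1-\cos\omega t}{\omega^2}\re\frac1{\Psi_0(i\omega)}\dd\omega .
\]
Together with \eqref{eq:rhat}, this yields
\begin{equation}\label{eq:diff}
N(t)-U(t)=a+\frac2\pi\int_0^\infty(1-\cos\omega t)\Delta(\omega)\dd\omega,\qquad
\Delta(\omega):=\frac1{\omega^2}\re\Big(\frac1{\Psi(i\omega)}-\frac1{\Psi_0(i\omega)}\Big).
\end{equation}
The function $\Delta$ is integrable on $[\delta,\infty)$ for every $\delta>0$. The next two steps show that it is integrable at zero.

\medskip\noindent\emph{Step 2: a pointwise bound.}
For small $\omega>0$, write $\phi(i\omega)=p+iq$ and $\phi_0(i\omega)=p_0+iq_0$. Then $q=\omega\re\Psi(i\omega)>0$, and \eqref{eq:E} gives
\[
p-p_0=O(\omega^2),\qquad q-q_0=O(\omega^3).
\]
We also have $\omega^2=o(|\phi_0(i\omega)|)$. If $\int s^2\,\Pi(\ds)=\infty$, this follows from \eqref{eq:rephi}. Otherwise $H(\infty)<\infty$ and $\phi_0(i\omega)\sim iH(\infty)\omega$. In both cases $|\phi(i\omega)|\sim|\phi_0(i\omega)|$ as $\omega\downarrow0$. Since $\re(1/\Psi(i\omega))=\omega q/|\phi|^2$, and similarly for $\Psi_0$,
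\[
\Delta=\frac{q-q_0}{\omega|\phi_0|^2}+\frac{q\,(|\phi_0|^2-|\phi|^2)}{\omega|\phi|^2|\phi_0|^2} .
\]
Here $|\phi_0|^2-|\phi|^2=O(\omega^2|p|+\omega^3q+\omega^4)$. Using $q\le|\phi|$, we conclude that
\begin{equation}\label{eq:Delta}
|\Delta|\le C\Big(\frac{\omega^2}{|\phi|^2}+\frac{\omega q\,(|p|+\omega^2)}{|\phi|^4}\Big).
\end{equation}

\medskip\noindent\emph{Step 3: integrability at zero.}
If $\int s^2\,\Pi(\ds)<\infty$, then $p=O(\omega^2)$ and $q\sim|\phi|\sim H(\infty)\omega$. By \eqref{eq:Delta}, $\Delta$ is bounded near zero.

Suppose that $\int s^2\,\Pi(\ds)=\infty$. By \eqref{eq:rephi}, $\re\phi_0(z)/|z|^2\to\infty$ as $z\to0$ in $D$. By \eqref{eq:E}, there is $\delta>0$ such that
\begin{equation}\label{eq:sector}
\re\phi(z)\ge|z|^2,\qquad z\in D,\ |z|\le\delta .
\end{equation}
In particular $p\ge\omega^2$, and \eqref{eq:Delta} becomes
\begin{equation}\label{eq:Delta2}
|\Delta|\le C\Big(\frac p{|\phi|^2}+\frac{\omega pq}{|\phi|^4}\Big).
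\end{equation}
The first term is the boundary value of $\re(1/\phi)$. By \eqref{eq:sector}, this function is positive and harmonic in the half-disc $\{\re z>0,\ |z|<\delta\}$. So the first term is integrable at zero, by Lemma \ref{lem:harmonic}.

For the second term, consider
\[
v(w):=-\im\frac1{\phi(\sqrt w)^2}=\frac{2\re\phi(\sqrt w)\,\im\phi(\sqrt w)}{|\phi(\sqrt w)|^4},\qquad\im w>0,\ |w|<\delta^2,
\]
where $\sqrt w$ lies in the first quadrant. This function is harmonic. It is non-negative by \eqref{eq:sector} and by \eqref{eq:quadrant} applied to $\Psi$. Its boundary value at $w=-\omega^2$ is $2pq/|\phi|^4$. Since $|\mathrm dw|=2\omega\dd\omega$, Lemma \ref{lem:harmonic} shows that the second term in \eqref{eq:Delta2} is also integrable at zero.

\medskip\noindent\emph{Step 4: the limit.}
We now know that $\Delta\in L^1(0,\infty)$. By \eqref{eq:diff} and the Riemann--Lebesgue lemma, $N-U$ is bounded and converges. Its limit equals that of its Abel mean, which is
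\[
\lim_{s\downarrow0}\Big(\frac1{\phi(s)}-\frac1{\phi_0(s)}\Big)=-\lim_{s\downarrow0}\frac{E(s)}{\Psi(s)\Psi_0(s)}=-\frac\kappa{H(\infty)^2} .
\]
The proposition follows because $M=2N-2a$.
\end{proof}

\section{Asymptotics of the Mean-Squared Displacement}\label{sec:msd}

\subsection{Positive definite kernels}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (a) follows from \eqref{eq:basic} and \eqref{eq:duality}. For (b), Proposition \ref{prop:ratio} and \eqref{eq:duality} give
\begin{equation}\label{eq:chain}
\overline N_1\sim\overline N_2\iff N_1^\sharp\sim N_2^\sharp\iff G_1^\sharp\sim G_2^\sharp\iff\overline G_1\sim\overline G_2 .
\end{equation}

In (c), condition (i) says that $t^2/\overline G(t)$ has positive increase. By \eqref{eq:basic} and \eqref{eq:duality}, this holds exactly when $N^\sharp$ has positive increase.

Assume (i), and let $\overline G_1\sim\overline G$. By \eqref{eq:chain}, $N_1^\sharp\sim N^\sharp$ and $\overline N_1\sim\overline N$. By Proposition \ref{prop:dichotomy}(a), both $N$ and $N_1$ are steady and tend to infinity. Lemma \ref{lem:steady} gives $N_1\sim N$, and hence $M_1\sim M$.

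Assume that (i) fails. Apply Proposition \ref{prop:dichotomy}(b) to $f=N$, and let $P_\pm(z)=z^2\Lap f_\pm(z)$. As $s\to\infty$, we have $s/P_\pm(s)\to1/f_\pm(0)<\infty$. So the representation of $1/P_\pm$ has no linear term, and its measure $\mu_\pm$ is finite. The kernels $K_\pm(t)=\int\cos(\omega t)\,\mu_\pm(\dw)$ satisfy (P), and $\Lap K_\pm=1/P_\pm$. The models $(0,0,1,K_\pm)$ thus have $N_\pm=f_\pm$ and $M_\pm=2(f_\pm-f_\pm(0))$. By \eqref{eq:chain}, $\overline G_\pm\sim\overline G$. Since $M_+(t_n)/M_-(t_n)\to0$, at least one of these two models violates (ii).
\end{proof}

\subsection{Eventually decreasing kernels}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Proposition \ref{prop:renewal}. Since $M-2U$ is then bounded, (b) follows from \eqref{eq:erickson}.

For (c), we check that $N$, $H$ and $G$ are steady under (I). For $N$, this follows from (a) and Proposition \ref{prop:monotone}. The function $H$ is increasing, and $H(t)/t$ is non-increasing for $t\ge A$ because $H_A$ is positive and concave. So $H$ is steady. The function $G$ is increasing, and for $t\ge2A$ we have $G(t)\ge\frac t2H(t/2)\ge\frac t4H(t)$. Thus $tG'(t)/G(t)\le4$, and $G$ is steady.

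Both $N$ and $G=m+t\overline H$ tend to infinity, so the constants $a$ and $m$ do not affect asymptotic equivalence. Applying Lemma \ref{lem:steady} three times, together with \eqref{eq:chain}, we obtain
\begin{align*}
M_1\sim M_2&\iff N_1\sim N_2\iff\overline N_1\sim\overline N_2\iff\overline G_1\sim\overline G_2\\
&\iff G_1\sim G_2\iff\overline H_1\sim\overline H_2\iff H_1\sim H_2 .\qedhere
\end{align*}
\end{proof}

\subsection{Regular variation and rates of convergence}

\begin{proof}[Proof of Corollary \ref{cor:RV}]
We may replace $\ell$ by an asymptotically equivalent function that is continuous and positive on $[0,\infty)$. Then $t^\rho\ell(t)^{\pm1}$ is steady for every $\rho\ge0$, by the uniform convergence theorem and Karamata's theorem \cite{BGT}. By Lemma \ref{lem:steady}, the first implication in \eqref{eq:karamata} can be reversed whenever $f$ is steady. If $\rho>0$, it can always be reversed, because $f^\sharp$ then has positive increase and Proposition \ref{prop:dichotomy}(a) applies.

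For $0\le\alpha\le2$, identity \eqref{eq:duality} gives
\[
G^\sharp(t)\sim\Gamma(3-\alpha)\,t^{2-\alpha}\ell(t)\iff N^\sharp(t)\sim\frac{t^\alpha}{\Gamma(3-\alpha)\,\ell(t)} .
\]
The left side is equivalent to $G(t)\sim t^{2-\alpha}\ell(t)$ if $\alpha<2$, and to $\overline G\sim\ell$ if $\alpha=2$. If $\alpha>0$, or if (I) holds, the right side is equivalent to
\[
N(t)\sim\frac{t^\alpha}{\Gamma(1+\alpha)\Gamma(3-\alpha)\,\ell(t)} .
\]
In these cases the functions involved tend to infinity, so $N$ may be replaced by $M/2$. This proves \eqref{eq:RV} and its endpoint versions.

Under (I) and for $\alpha<1$, Karamata's theorem and the monotone density theorem \cite[Theorem 1.7.2]{BGT}, each used twice, show that $K(t)\sim t^{-\alpha}\ell(t)$ if and only if $G(t)\sim\beta t^{2-\alpha}\ell(t)/((1-\alpha)(2-\alpha))$. This gives \eqref{eq:RVK}.
\end{proof}

In the two settings below, the relative error was shown in \cite{DN1} to decay with exponents $\frac12\min\{b,2\}$ and $\frac12\min\{\alpha,1-\alpha,\alpha b\}$, respectively.

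\begin{corollary}\label{cor:rates}
Let $K$ satisfy \textup{(I)}, and let $m,\lambda\ge0$ and $b>0$.
\begin{enumerate}[(a)]
\item If $\int_0^\infty t^bK(t)\dd t<\infty$, then $M(t)=\dfrac{2t}{H(\infty)}\big(1+O(t^{-\min\{b,1\}})\big)$.
\item If $K(t)=c_0t^{-\alpha}(1+O(t^{-b}))$ with $0<\alpha<1$, then for every $0<\eta<\min\{\alpha,1-\alpha,b\}$,
\[
M(t)=\frac{2\sin\pi\alpha}{\pi\alpha\beta c_0}\,t^\alpha\big(1+O(t^{-\eta})\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(a), it suffices to prove the estimates for $2U$.

(a) By \eqref{eq:wald} and the Lipschitz bound on $U$,
\[
0\le H(\infty)U(t)-t=\int_0^t\big(H(\infty)-H_A(t-s)\big)\,U(\ds)\le\frac\beta{\lambda_A}\int_0^\infty\min\{s,t\}K_A(s)\dd s .
\]
The last integral is $O(t^{1-\min\{b,1\}})$.

(b) Let $u(t)=(\pi\beta c_0)^{-1}\sin(\pi\alpha)\,t^{\alpha-1}$. Then $(\beta c_0t^{-\alpha})*u=1$, where $*$ is convolution on $[0,\infty)$. Put $g=\lambda_Au+\beta K_A*u-1$. Comparing Laplace transforms, we find
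\begin{equation}\label{eq:rate}
\int_0^tu(s)\dd s-U(t)=\int_0^tg(t-s)\,U(\ds).
\end{equation}
Since $|K_A(t)-c_0t^{-\alpha}|\le Ct^{-\alpha-\eta}$ for all $t>0$, we have $|g(t)|\le C(t^{\alpha-1}+t^{-\eta})$. By subadditivity and \eqref{eq:erickson}, $U$ increases by at most $Ch^\alpha$ on any interval of length $h\ge1$. We split the integral dyadically in $t-s$. For $t\ge1$, the right side of \eqref{eq:rate} is then at most
\[
\frac1{\lambda_A}\int_0^1|g(s)|\dd s+C\sum_{0\le j\le\log_2t}2^{j(\alpha-\eta)}=O(t^{\alpha-\eta})
\]
in absolute value.
\end{proof}

\section{Ultraslow Diffusion without Monotonicity}\label{sec:example}

We construct the kernel of Theorem \ref{thm:example} by prescribing the MSD first. To a logarithmically growing MSD we add weakly damped oscillators with lacunary frequencies, which return to phase together at a sparse sequence of times. The idea of using lacunary frequencies to make a variance oscillate appears in \cite[Section 2]{DU}. The work here is to show that the resulting kernel is nevertheless asymptotic to $1/\log t$.

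\begin{proof}[Proof of Theorem \ref{thm:example}]
\emph{Step 1: construction.} For $k\ge1$, let $\omega_k=4^{-k}$ and $\eps_k=8^{-k}$, and set
\[
q_k(z)=\frac{\omega_k^2}{z^2+\eps_kz+\omega_k^2},\qquad Q(z)=1+\log\Big(1+\frac1z\Big)+\sum_{k\ge1}q_k(z).
\]
The function $Q$ is analytic in a neighborhood of $D$ and tends to $1$ at infinity. Since $z\log(1+1/z)=\int_0^1z(z+x)^{-1}\dd x$ and $zq_k(z)=\omega_k^2/(z+\eps_k+\omega_k^2/z)$, the function $zQ(z)$ is positive real. For $\omega>0$,
\begin{equation}\label{eq:imQ}
-\im Q(i\omega)=\arctan\frac1\omega+\sum_{k\ge1}\frac{\eps_k\omega}{\omega_k^2}\,|q_k(i\omega)|^2>0 .
\end{equation}
For $s>0$, we have $0\le1-q_k(s)\le2s/\omega_k$ if $\omega_k\ge s$, and $0\le q_k(s)\le\omega_k^2/s^2$ otherwise. Hence
\begin{equation}\label{eq:Qs}
Q(s)=\gamma\log(1/s)+O(1)\quad\text{as }s\downarrow0,\qquad\gamma:=1+\frac1{\log4} .
\end{equation}
By Theorem \ref{thm:herglotz}, $1/(zQ(z))$ is represented, with no linear term, by a probability measure $\mu$ that has the even density
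\[
g(\omega)=\frac1{\pi\omega}\im\frac1{Q(i\omega)}=\frac{-\im Q(i\omega)}{\pi\omega|Q(i\omega)|^2}>0,\qquad\omega>0 .
\]
Let $K_1(t)=\int_\R\cos(\omega t)g(\omega)\dd\omega$, so that $\Lap K_1(z)=1/(zQ(z))$.

\medskip\noindent\emph{Step 2: estimates for $g$.}
Let $0<\omega\le1/2$, and choose $k$ with $\omega_k/2<\omega\le2\omega_k$. In this step $Q$, $q_j$ and their derivatives are evaluated at $i\omega$. For $j\ne k$ we have $|\omega_j^2-\omega^2|\ge\frac34\max\{\omega_j,\omega\}^2$, and so $|q_j|\le\frac43\min\{1,\omega_j^2/\omega^2\}$. For every $j$ we have $|q_j'|\le|q_j|^2(2\omega+\eps_j)/\omega_j^2$. Summing geometric series, we obtain
\[
|Q-q_k|\le Ck,\qquad|Q'|\le\frac{C(1+|q_k|^2)}\omega\le\frac{C(k^2+|Q|^2)}\omega .
\]
By \eqref{eq:imQ}, $|Q|\ge-\im Q\ge1+2^{-k-1}|q_k|^2$. It follows that $|(1/Q)'|\le Ck^2/\omega$, and that
\[
\frac{-\im Q}{|Q|^2}\ge\frac{1+2^{-k-1}|q_k|^2}{C(k^2+|q_k|^2)}\ge c\,2^{-k} .
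\]
Therefore
\begin{equation}\label{eq:g}
c\,\omega^{-1/2}\le g(\omega)\le\omega^{-1},\qquad|g'(\omega)|\le C\omega^{-2}\log^2(1/\omega),\qquad0<\omega\le\tfrac12 .
\end{equation}
For $\omega\ge1/2$, $|Q|$ is bounded below and $|Q'|\le C\omega^{-2}$. On that range, $g(\omega)\le C\omega^{-1}$ and $|g'(\omega)|\le C\omega^{-2}$.

\medskip\noindent\emph{Step 3: the tail of the kernel.}
We have $\int s^2(s^2+\omega^2)^{-1}\mu(\dw)=1/Q(s)$. For small $\eta>0$, put $\Lambda=\log(1/\eta)$. Taking $s=\eta/\Lambda$ and $s=\eta\Lambda$ gives
\[
\frac1{Q(\eta/\Lambda)}-\frac1{\Lambda^2}\le\mu([-\eta,\eta])\le\frac{1+\Lambda^{-2}}{Q(\eta\Lambda)} .
\]
By \eqref{eq:Qs}, $\mu([-\eta,\eta])\sim1/(\gamma\log(1/\eta))$ as $\eta\downarrow0$.

Let $L=\log t$, $\eta_-=1/(tL)$ and $\eta_+=L^4/t$. The frequencies $|\omega|\le\eta_-$ contribute $(1+o(1))/(\gamma L)$ to $K_1(t)$. The frequencies $\eta_-<|\omega|\le\eta_+$ have $\mu$-measure $o(1/L)$. For the rest, integration by parts and Step 2 give
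\[
\Big|\int_{\eta_+}^\infty g(\omega)\cos(\omega t)\dd\omega\Big|\le\frac1t\Big(g(\eta_+)+\int_{\eta_+}^\infty|g'(\omega)|\dd\omega\Big)\le\frac{CL^2}{t\eta_+}=\frac C{L^2} .
\]
Hence $K_1(t)\sim1/(\gamma\log t)$. Since $K_1$ is continuous, we can choose $B>0$ so that
\[
K(t):=\gamma K_1(t)+Be^{-|t|}
\]
is positive for all $t$. This kernel is continuous, $K(t)\sim1/\log t$, and its spectral density is continuous and positive on $\R\setminus\{0\}$.

\medskip\noindent\emph{Step 4: the MSD.}
Let $N_1\in\V$ be associated with $zQ(z)$. Inverting $\Lap N_1=Q(z)/z$ term by term, we get
\[
N_1(t)=1+\int_0^1\frac{1-e^{-xt}}x\dd x+\sum_{k\ge1}(1-y_k(t)),
\]
where $y_k''+\eps_ky_k'+\omega_k^2y_k=0$, $y_k(0)=1$ and $y_k'(0)=0$. The integral equals $\log t+O(1)$. The energy $(y_k')^2+\omega_k^2y_k^2$ is non-increasing, so $|y_k|\le1$ and $|y_k'|\le\omega_k$. In particular $N_1\to\infty$. The explicit formula for $y_k$ and Duhamel's formula give, respectively,
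\[
|y_k(t)|\le2e^{-\eps_kt/2},\qquad|y_k(t)-\cos\omega_kt|\le\eps_kt .
\]
Take $t_n=2\pi4^n$. Then $\eps_kt_n=2\pi2^{2n-3k}$, and $\cos\omega_kt_n=1$ for $k\le n$. Therefore
\[
\sum_{k\le2n/3}|y_k(t_n)|=O(1),\qquad\sum_{k>2n/3}|1-y_k(t_n)|\le\sum_{k>2n/3}\eps_kt_n+\sum_{k>n}\omega_kt_n=O(1).
\]
It follows that $N_1(t_n)=\log t_n+2n/3+O(1)$. On the other hand, the Abel mean satisfies $N_1^\sharp(t)=Q(1/t)\sim\gamma\log t$. We conclude that
\begin{equation}\label{eq:N1}
\liminf_{t\to\infty}\frac{N_1(t)}{\gamma\log t}\le\frac{3\log4+2}{3\log4+3}<\frac78,\qquad\limsup_{t\to\infty}\frac{N_1(t)}{\gamma\log t}\ge1 .
\end{equation}

Finally, consider any model $(m,\lambda,\beta,K)$. Its function $\Psi$ is continuous with positive real part on $D$. Moreover, $\Psi(s)\to\infty$ and $s\Psi(s)\to0$ as $s\downarrow0$. As in Proposition \ref{prop:weak}, the equilibrium solution is the unique weak solution, and it has spectral density $\pi^{-1}\re(1/\Psi(i\omega))$. As $\omega\to0$,
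\[
\Psi(i\omega)=\beta\gamma\Lap K_1(i\omega)+O(1),\qquad\re\Lap K_1(i\omega)=\pi g(\omega)\to\infty,
\]
by \eqref{eq:g}. Hence $\re(1/\Psi(i\omega))\sim(\beta\gamma)^{-1}\re(1/\Lap K_1(i\omega))$. The measure representing $N_1$ has density $\pi^{-1}\re(1/\Lap K_1(i\omega))$, and frequencies bounded away from zero contribute $O(1)$ to both $N$ and $N_1$. Since $N_1\to\infty$, we obtain $M\sim2N_1/(\beta\gamma)$. The theorem now follows from \eqref{eq:N1}.
\end{proof}

\end{document}
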